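\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[The Hamilton ODE and nonnegative curvature operator]{Pinching toward nonnegative curvature operator for the Hamilton ODE in all dimensions}
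\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hamilton ODE, which is the reaction part of the evolution equation for the curvature under the Ricci flow. We show that every ancient solution which is weakly PIC1 has nonnegative curvature operator. This holds in every dimension and requires no strict or uniform positivity. We also show that the self-similar solutions in the PIC1 cone are exactly the curvature tensors of symmetric spaces. As a consequence, we obtain an estimate of Hamilton-Ivey type for the ODE, and we identify all its singularity models in this cone. We do not prove the corresponding statement for ancient solutions of the Ricci flow itself.
\end{abstract}
\maketitle

\section{Introduction}

Under the Ricci flow, the curvature tensor satisfies $D_t R = \Delta R + 2Q(R)$, where $Q(R)=R^2+R^\#$. Since Hamilton's work \cite{Hamilton1}, pinching estimates have been derived by studying the ODE
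\begin{equation}\label{ode}
\frac{d}{dt}R=Q(R)
\end{equation}
on the space of algebraic curvature tensors. In dimension $3$, this leads to the estimate of Hamilton \cite{Hamilton2} and Ivey \cite{Ivey}, which forces singularity models to have nonnegative curvature operator.

In higher dimensions, one has to start from a positivity condition. For a symmetric operator $R$ on $\Lambda^2\mathbb{R}^n$ and $X\in\Lambda^2\C^n$, we write $R(X)=\langle RX,\bar X\rangle$, where the inner product is extended bilinearly. The closed cone $PIC2$ consists of the curvature tensors with $R(X)\ge0$ for all decomposable $X$. For the larger cone $PIC1$, this is required only if, in addition, $\langle X,X\rangle=0$. Both cones are invariant under \eqref{ode}, see \cite{Brendle-Schoen}, \cite{Wilking}. We write $R\ge0$ if the curvature operator is nonnegative.

The interior of these cones is well understood. B\"ohm and Wilking \cite{Bohm-Wilking}, Brendle and Schoen \cite{Brendle-Schoen}, and Brendle \cite{Brendle1} proved convergence to constant curvature for positive curvature operators and for the interiors of $PIC2$ and $PIC1$, respectively. The pinching estimates behind the Ricci flow with surgery in higher dimensions \cite{Brendle3}, \cite{Brendle4}, \cite{Brendle-Tsiamis} likewise start in the interior of an invariant cone. These estimates degenerate at the boundary, where products and K\"ahler curvature tensors lie. For the closed cone, Bamler, Cabezas-Rivas, and Wilking \cite{BCW} showed that ancient solutions improve from $PIC1$ to $PIC2$. It is natural to ask whether the improvement continues all the way to nonnegative curvature operator. We answer this question for the ODE:

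\begin{theorem}\label{ancient}
Let $n\ge4$, and let $R(t)$, $t\in(-\infty,0]$, be a solution of \eqref{ode} which lies in $PIC1$. Then $R(t)\ge0$ for all $t$.
\end{theorem}

\begin{theorem}\label{solitons}
Let $n\ge4$, and suppose that $S\in PIC1$ satisfies $Q(S)=S$. Then $S$ is the curvature tensor of a product of a Euclidean space with irreducible symmetric spaces of compact type, each of which has Einstein constant $1$.
\end{theorem}

Conversely, every such product satisfies $Q(S)=S$. Einstein solutions of this equation in dimension $4$ were determined by Bhattacharya \cite{Bhattacharya}. Theorem \ref{solitons} can be viewed as an algebraic counterpart of Brendle's rigidity theorem \cite{Brendle2} for Einstein manifolds. Here there is no underlying manifold, and nothing is assumed about the Ricci tensor.

\begin{corollary}\label{pinching}
Let $n\ge4$, and let $R(t)$, $t\in[0,T)$, be a maximal solution of \eqref{ode} with $R(0)\in PIC1\setminus\{0\}$. For each $\varepsilon>0$, we have
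\[R(t)+\Big(\varepsilon\,\scal(R(t))+\frac{C(n,\varepsilon)}{t}\Big)I\ge0,\]
where $I$ is the identity on $\Lambda^2\mathbb{R}^n$. Moreover, as $t\to T$, $(T-t)R(t)$ converges to the curvature tensor of a non-flat symmetric space.
\end{corollary}

\begin{remark}
Our motivation is the question whether weakly PIC1 ancient solutions of the Ricci flow have nonnegative curvature operator. Theorem \ref{ancient} falls short of this. Hamilton's maximum principle transfers convex invariant sets from the ODE to the flow, whereas our proof follows individual trajectories and produces no such sets. The theorem does show that a counterexample cannot come from the reaction term alone.
\end{remark}

Section \ref{prelim} contains some known facts about the ODE. In Section \ref{fixed}, we prove Theorem \ref{solitons}. It follows that a rescaled ancient solution converges backward in time to a symmetric space.

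Near this limit, a negative eigenvalue can grow at the rate $e^{s}$, where $s=-\log(-t)$, while the convergence itself may be as slow as $1/|s|$. We therefore have to determine the sign of the curvature to much higher accuracy than the rate of convergence. In Section \ref{linear}, we study the linearized equation. The main point is that the non-decaying modes which are not detected by the PIC2 condition come from the action of $GL(n)$. In Section \ref{decay}, we use this to construct a monotone quantity. In Section \ref{final}, we complete the proof.

\section{Preliminaries}\label{prelim}

Let $V=\mathbb{R}^n$, and identify $\Lambda^2V$ with $\so(V)$. We normalize $Q$ as in \cite{Bohm-Wilking}. If $A=\sum\lambda_i\,\omega_i\otimes\omega_i$ and $B$ are symmetric operators on $\Lambda^2V$, then
\begin{equation}\label{sharp}
(A\#B)(X)=\frac12\sum_i\lambda_i\,B([\omega_i,X])=\frac12\,(A\otimes B)(\ad_X).
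\end{equation}
Here, $\ad_X$ is viewed as an element of $T_X\otimes T_X$, where $T_X=[\so(n,\C),X]$. We put $A^\#=A\#A$ and $Q(A,B)=\frac12(AB+BA)+A\#B$. The trilinear forms $\langle A\#B,C\rangle$ and $\langle Q(A,B),C\rangle$ are symmetric. For curvature tensors,
\begin{equation}\label{index}
Q(R)_{ijkl}=\sum_{p,q}\Big(\frac12R_{ijpq}R_{klpq}+R_{ipkq}R_{jplq}-R_{iplq}R_{jpkq}\Big)
\end{equation}
and $\Ric(Q(R))=R*\Ric(R)$, where $(R*h)_{ik}=\sum R_{ijkl}h_{jl}$.

\begin{lemma}[B.~Wilking \cite{Wilking}]\label{wilking}
If $A\ge B\ge0$ on $T_X$, then $A^\#(X)\ge B^\#(X)\ge0$. If $X$ minimizes $A$ on its $SO(n,\C)$-orbit, then $A\ge0$ on $T_X$. The latter also holds if $A$ takes values in the Lie algebra $\fk$ of a compact subgroup $K$, and $X\in\fk^\C$ minimizes $A$ on its $K^\C$-orbit.
\end{lemma}

\textbf{Proof.}
The first statement follows from \eqref{sharp}. For the others, we take the Laplacian of $\zeta\mapsto A(e^{\zeta\ad_\xi}X)$ at $\zeta=0\in\C$. In the last case, $[\fk^\perp,X]$ lies in the kernel of $A$. \\

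For $h\in\gl(V)$, let $e^h\cdot T$ denote the pull-back of a tensor $T$ under $e^h$, and let $h\cdot T$ denote the corresponding infinitesimal action. Pull-backs preserve the conditions $R\in PIC2$ and $R\ge0$. For a curvature tensor $R=\sum\lambda_i\,\omega_i\otimes\omega_i$, we put $\Cas_RT=-\sum\lambda_i\,\omega_i\cdot\omega_i\cdot T$. This operator equals $\Ric(R)$ on $V$. On $\Lambda^2V$, it is given by $X\mapsto\Ric(R)\cdot X-2RX$, by the Bianchi identity. Together with \eqref{sharp}, this gives Lichnerowicz's identity
\begin{equation}\label{weitz}
4\,Q(R,T)=\Ric(R)\cdot T-\Cas_RT
\end{equation}
for every symmetric operator $T$ on $\Lambda^2V$.

\begin{proposition}[cf. Bamler, Cabezas-Rivas, and Wilking \cite{BCW}]\label{pic2}
Every ancient solution of \eqref{ode} in $PIC1$ lies in $PIC2$.
\end{proposition}

\textbf{Proof.}
Let $\mathcal O$ be the set of decomposable $X$ with $\langle X,X\rangle=1$. Consider first a solution which lies in the interior of $PIC1$ for $t\ge t_0$. Then $R$ attains its minimum $-\ell$ on $\mathcal O$ at some point $X$. Suppose that $\ell>0$. The first variation gives $[R\bar X,X]=0$. Hence, $R\bar X$ preserves the plane of $X$ and agrees with $-\ell X$ there. In particular, it has eigenvalues $\pm i\ell$, so $|R\bar X|\ge\ell$. Lemma \ref{wilking} gives $\frac{d}{dt}\ell\le-\ell^2$. Thus, $R\ge-1/(t-t_0)$ on $\mathcal O$. By approximation, this bound holds for all solutions in $PIC1$. We now let $t_0\to-\infty$. \\

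On $PIC1$, we have $|R|\le C\scal$, and $\frac{d}{dt}\scal\ge\frac1n\scal^2$. Hence, for a solution as in Theorem \ref{ancient}, the tensor $(-t)R(t)$ is bounded. As a function of $s=-\log(-t)$, it solves
\begin{equation}\label{rescaled}
R'=Q(R)-R.
\end{equation}
This is the gradient flow of the polynomial $\frac13\langle Q(R),R\rangle-\frac12|R|^2$. By \L ojasiewicz's theorem \cite{Lojasiewicz}, a bounded half-trajectory has finite length, and therefore converges to a solution of $Q(S)=S$.

\section{Classification of self-similar solutions}\label{fixed}

Let $S$ be as in Theorem \ref{solitons}. Since $S/(1-t)$ is an ancient solution, we have $S\in PIC2$. Let $\fk$ be the Lie algebra generated by the image of $S$. The following lemma replaces the strong maximum principle.

\begin{lemma}\label{strict}
There exists $\varepsilon>0$ such that $S(X)\ge\varepsilon|X_\fk|^2$ for all decomposable $X$, where $X_\fk$ denotes the projection to $\fk^\C$.
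\end{lemma}

\textbf{Proof.}
Call an operator $P\ge0$ dominated if $S\ge2aP$ on decomposable elements for some $a>0$. We claim that in this case $\tilde P=S^2+P^\#$ is dominated as well. Given $\varepsilon>0$, let $\delta\ge0$ be minimal such that $S-aP-\varepsilon\tilde P+\delta I$ is nonnegative on decomposable elements. If $\delta>0$, this operator has a decomposable zero $X$ of unit length. Then $\frac12S(X)+\delta\le\varepsilon\tilde P(X)$. By Lemma \ref{wilking}, $S+\delta I\ge aP$ on $T_X$, and
\[2\varepsilon\tilde P(X)\ge S(X)=S^2(X)+S^\#(X)\ge S^2(X)+a^2P^\#(X)-C\delta.\]
Since $0<\delta\le\varepsilon\tilde P(X)$, this is impossible for small $\varepsilon$. This proves the claim.

Consequently, the operators defined by $P_0=0$ and $P_{j+1}=P_j+S^2+P_j^\#$ are dominated. For large $j$, the image of $P_j$ is $\fk$. \\

\textbf{Proof of Theorem \ref{solitons}.}
We split $V$ into a trivial summand and irreducible summands under $\fk$. By the Bianchi identity, $S$ and $\fk$ split accordingly. We may therefore assume that $S\ne0$ and that the connected group $K$ with Lie algebra $\fk$ acts irreducibly. The dimension may now be less than $4$.

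We recall Simons' theorem \cite{Simons}: if a compact connected group acts irreducibly, but not transitively on the unit sphere, then every curvature tensor with values in its Lie algebra is invariant under the group. If $S$ is $K$-invariant, it is the curvature tensor of an irreducible symmetric space. Since $\scal(S)>0$ and $S*\Ric(S)=\Ric(S)$, the Einstein constant is $1$.

We next use the list of transitive groups and their curvature tensors (see \cite{Besse}, Chapters 10 and 14). For $Spin(9)$, all curvature tensors are invariant. For the remaining groups other than $SO(n)$, $Sp(m)Sp(1)$, and $U(m)$, they are Ricci flat. This leaves three cases.

\textit{Case 1:} Suppose that $K=SO(n)$. By Lemma \ref{strict}, $S$ lies in the interior of $PIC2$. By \cite{Brendle-Schoen} (or \cite{Bohm-Wilking} if $n=3$), the solution $S/(1-t)$ approaches constant curvature after rescaling. Hence, $S$ has constant curvature.

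\textit{Case 2:} Suppose that $K=Sp(m)Sp(1)$, $m\ge2$. Here we argue in the spirit of \cite{Brendle2}. We have $S=S_0+W$, where $S_0$ is a positive multiple of the curvature tensor of $\mathbb{HP}^m$, and $W$ is Ricci flat with values in $\mathfrak{sp}(m)$. By \eqref{weitz}, $Q(W,S_0)=0$. Hence, $Q(S_0)=S_0$ and $Q(W)=W$. Let $\mathcal A$ be the closure of $\{X_\fk: X\text{ decomposable}\}$. Both $S$ and $S_0$ are positive on $\mathcal A\setminus\{0\}$. If $W\ne0$, then $W$ is negative somewhere on $\mathcal A$, because its $K$-average vanishes. Thus, for some $\tau>1$, the tensor $S_0+\tau W$ is nonnegative on $\mathcal A$ and has a zero $X\ne0$ there. Lemma \ref{wilking} gives
\[0\le Q(S_0+\tau W)(X)=(1-\tau)\,S_0(X)<0.\]
Therefore, $W=0$.

\textit{Case 3:} Suppose that $K=U(m)$, $m\ge2$. We use the standard K\"ahler conventions, so that in a unitary frame $\rho_{i\bar j}=\sum_pS_{i\bar jp\bar p}$ is the Ricci tensor and
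\[Q(S)_{1\bar11\bar1}=2\sum_{p,q}|S_{1\bar1p\bar q}|^2-\sum_{p,q}|S_{1\bar p1\bar q}|^2.\]
Lemma \ref{strict} gives $\rho>0$. Moreover, $S*\rho=\rho$, hence $\tr\rho=|\rho|^2=:N$. As in the classical argument for K\"ahler-Einstein metrics \cite{Goldberg-Kobayashi}, we consider an extremum of the holomorphic sectional curvature. However, we take the minimum, and we measure lengths with $\rho$. Let
\[\mu=\min_{v\ne0}\frac{S(v,\bar v,v,\bar v)}{2\rho(v,\bar v)^2}>0.\]
We choose a basis which is unitary for $\rho$ and whose first vector $v$ is a minimizer. In this basis, the inverse of the metric has the form $G=\left(\begin{smallmatrix}\gamma&a^*\\a&G_1\end{smallmatrix}\right)$, and $\tr G=\tr G^2=N$. On the $\rho$-orthogonal complement of $v$, we define
\[\mu B(x,\bar y)=S(v,\bar v,x,\bar y),\qquad\mu C(x,y)=S(x,\bar v,y,\bar v).\]
The first variation gives $S(v,\bar v,x,\bar v)=0$. The second variation gives $|C(x,x)|\le2(B-1)(x,\bar x)$. Furthermore, $v\wedge\bar x+y\wedge\bar v$ is the $(1,1)$-part of $(v+\bar v)\wedge(\bar x-y)$, so Lemma \ref{strict} applies to it. Consequently,
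\begin{equation}\label{blocks}
\begin{pmatrix}2(B-1)&-C\\-\bar C&2(\bar B-1)\end{pmatrix}\ge0,\qquad
\begin{pmatrix}B&C\\\bar C&\bar B\end{pmatrix}>0.
\end{equation}
Evaluating $Q(S)=S$ and $S*\rho=\rho$ at $v$, we obtain
\begin{align*}
2/\mu&=4\gamma^2+8B(a,\bar a)+2\tr(BG_1BG_1)-4\operatorname{Re}C(a,a)-|C|_{G_1}^2,\\
1/\mu&=2\gamma^2+2|a|^2+B(a,\bar a)+\tr(BG_1^2).
\end{align*}
Eliminating $\mu$ gives
\begin{align*}
0&=\big[2B(a,\bar a)+4(B-1)(a,\bar a)-4\operatorname{Re}C(a,a)\big]\\
&\quad+\big[2\tr((B-1)G_1BG_1)-|C|_{G_1}^2\big].
\end{align*}
By \eqref{blocks}, the first bracket is positive unless $a=0$. The second bracket is half the inner product, with respect to $G_1$, of the two matrices in \eqref{blocks}. It is therefore positive unless $B=1$. Thus, $a=0$, $B=1$, and $1/\mu=\gamma^2+N$. The equation $\rho(v,\bar v)=1$ now reads $1/\mu=\gamma+N$. Hence, $\gamma=1$ and $\mu=1/(N+1)$.

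The K\"ahler curvature tensor $S_{i\bar jk\bar l}-\mu(\rho_{i\bar j}\rho_{k\bar l}+\rho_{i\bar l}\rho_{k\bar j})$ has nonnegative holomorphic sectional curvature, and its double trace is $N-\mu(N^2+N)=0$. Therefore, it vanishes. Taking one trace gives $\rho=\mu(N\rho+\rho^2)$, so $\rho$ is the metric. Thus, $S$ is the curvature tensor of $\mathbb{CP}^m$. \\

\section{The linearization at a symmetric space}\label{linear}

We fix $S\ne0$ as in Theorem \ref{solitons}. We write $V=V_0\oplus\fp$ and $\fp=\bigoplus_{a\ge1}V_a$, where $V_0$ is the flat factor and the $V_a$ are the irreducible factors. Let $K=\prod K_a$ be the connected holonomy group. Then
\[\Lambda^2V=\fk\oplus\fm\oplus\fn\oplus\fb,\]
where $\fk$ is the image of $S$, $\fm$ is its complement in $\Lambda^2\fp$, $\fn=\fp\wedge V_0$, and $\fb=\Lambda^2V_0$. We speak of the blocks of an operator with respect to this splitting. We put $\fm_a=\fm\cap\Lambda^2V_a$; this space vanishes precisely if $V_a$ is a round sphere factor. Let $V^{(1)}$ be the sum of $V_0$ and the sphere factors, and let $V^{(2)}$ be the sum of the other factors. A bar over a real tensor denotes its $K$-average.

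The operator $\Cas=\Cas_S$ is nonnegative, and its kernel consists of the $K$-invariant tensors. It equals $1$ on $\fp$ and on $\fn$, it equals $2$ on $\fm$, and it is less than $2$ on $\fk$. The linearization of \eqref{rescaled} at $S$ is the symmetric operator $L=2Q(S,\cdot)-1$. We say that a tensor has degree $j$ if exactly $j$ of its four indices lie in $\fp$. By \eqref{weitz},
\begin{equation}\label{L}
L=\tfrac12(j-2-\Cas)\quad\text{in degree }j.
\end{equation}
In particular, $L$ preserves each block. The space $\gl(V)\cdot S$ is the sum of $\gl(\fp)\cdot S$, which has degree $4$, and $\fn\cdot S$, which has degree $3$. Moreover, $L=0$ on $\so(V)\cdot S$.

\begin{lemma}\label{gl}
Let $Y$ be a curvature tensor whose compression to $\ker S$ vanishes. If $LY=\lambda Y$ with $\lambda\ne-1$, then $Y\in\gl(V)\cdot S$.
\end{lemma}

\textbf{Proof.}
We can write $Y=\sum(\xi_i\otimes\eta_i+\eta_i\otimes\xi_i)$ with $\xi_i\in\fk$. Since $\xi_i\cdot S=0$, the tensor $\Cas_YS$ is a linear combination of the tensors $[\xi_i,\eta_i]\cdot S$. We now apply \eqref{weitz} with the roles of the two tensors reversed. This gives $2(\lambda+1)Y=\Ric(Y)\cdot S-\Cas_YS\in\gl(V)\cdot S$. \\

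Let $\cI$ be the space of $K$-invariant curvature tensors.

\begin{lemma}\label{invariant}
Every $R\in\cI$ has components of degree $0$, $2$, and $4$ only, and its only off-diagonal block is $(\fk,\fb)$. If, in addition, $R\in PIC2$, then $R\ge0$ on $\fm\oplus\fn$.
\end{lemma}

\textbf{Proof.}
Comparing eigenvalues of $\Cas$ rules out all off-diagonal blocks except $(\fk,\fb)$ and $(\fk,\fn)$. The latter block is the component of degree $3$, and $L=\frac12$ on it. By Lemma \ref{gl}, it lies in $\fn\cdot S$, so it vanishes.

By a theorem of Kostant \cite{Kostant} and Panyushev \cite{Panyushev} (see also \cite{MP}), the module $\fm_a^\C$ is multiplicity free, and its highest weight vectors are decomposable. Each $V_a^\C$ is irreducible or a sum of two inequivalent modules. It follows that every highest weight vector in $\fm^\C$ or in $\fn^\C$ is decomposable. By Schur's lemma, this implies the last statement. \\

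For a curvature tensor $Y$, we define a $K$-invariant seminorm by
\[\|Y\|_0=\sup\big(|Y(z,w,\bar z,\bar w)|+|Y(z,w,\bar z,\alpha)|\big).\]
Here, $z,w\in\fp^\C$ and $\alpha\in V_0$ have length at most $1$, and $z\wedge w\in\fm^\C$. The kernel of this seminorm is graded and $K$-invariant. Hence, the spectral projections of $L$ are bounded with respect to it.

\begin{proposition}\label{detect}
Let $Y$ be a curvature tensor with components of degree $3$ and $4$ only, which lies in the sum of the eigenspaces of $L$ with eigenvalue $\ge0$. If $\|Y\|_0=0$, then $Y\in\gl(V)\cdot S$.
\end{proposition}

\textbf{Proof.}
By Lemma \ref{gl}, it suffices to show that the blocks $(\fm,\fm)$ and $(\fm,\fn)$ vanish. For each $a$, let $\mathcal C_a$ be an irreducible $GL(2,\C)$-invariant variety of pairs $z,w\in V_a^\C$ with $z\wedge w\in\fm_a^\C$. Let $W_a$ be the span of the vectors $z$, and let $U_a$ be the span of the bivectors $z\wedge w$. The product $\mathcal C=\prod\mathcal C_a$ is irreducible, so the points $(x,\bar x)$ are Zariski dense in $\mathcal C\times\bar{\mathcal C}$. The assumption $\|Y\|_0=0$ therefore gives
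\begin{equation}\label{polar}
Y(U,\bar U)=0,\qquad Y(U,\bar W\wedge V_0)=0,
\end{equation}
where $W=\bigoplus W_a$ and $U=\bigoplus U_a\oplus\bigoplus_{a<b}W_a\wedge W_b$.

One possible choice of $\mathcal C_a$ is the closure of $K_a^\C(\mathfrak a^\C\times\mathfrak a^\C)$, where $\mathfrak a\subset V_a$ is a maximal flat. Then $W_a=V_a^\C$. If the rank is at least $2$, we also have $U_a=\fm_a^\C$. Indeed, the complement $\fk'$ of $U_a$ in $\so(V_a)$ consists of the linear vector fields tangent to the principal $K_a$-orbits. It is thus the Lie algebra of an irreducible, non-transitive group containing $K_a$. By Simons' theorem, $\fk'\cdot S=0$. Hence, $\fk'\cap\fm_a$ commutes with $\fk$, and vanishes since $\Cas=2$ on $\fm_a$.

For spheres, $\fm_a=0$. For $\mathbb{HP}^m$ and the Cayley plane, $\fm_a^\C$ and $V_a^\C$ are irreducible, and we take the orbit closure of a pair whose wedge product is a highest weight vector. In all these cases, $W_a=V_a^\C$ and $U_a=\fm_a^\C$.

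For $\mathbb{CP}^m$, $m\ge2$, we have $V_a^\C=V_a^+\oplus V_a^-$ and $\fm_a^\C=\Lambda^2V_a^+\oplus\Lambda^2V_a^-$. Here, we may choose the variety defined by a flat, or $V_a^+\times V_a^+$, or $V_a^-\times V_a^-$. Making all possible choices in \eqref{polar}, we see that the only components which can survive have, for some such factor, at least three arguments in $V_a^\pm$ and none in $V_a^\mp$. On $V_a^\pm\otimes V_a^\pm$, the operator $\Cas-2$ vanishes on the skew part and is positive on the symmetric part. Summing over pairs of slots, we obtain $\Cas\ge3$ on the surviving components. By \eqref{L}, $L$ is negative on them, so they vanish as well. \\

We put $\varphi(R)=\tr(R|_\fm)$. The component of degree $2$ of $\bar R$ is given by
\begin{equation}\label{PF}
\bar R(x,\alpha,y,\beta)=\langle x,y\rangle P_a(\alpha,\beta)+\langle J_ax,y\rangle F_a(\alpha,\beta)
\end{equation}
for $x,y\in V_a$ and $\alpha,\beta\in V_0$. Here, $P_a$ is symmetric and $F_a$ is skew. The second term occurs only if $V_a$ is Hermitian symmetric, with complex structure $J_a$. We define
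\[p(R)=\sum_{V_a\subset V^{(2)}}\tr P_a,\qquad D(R)=\sum_{V_a\subset V^{(2)}}(|P_a|^2-|F_a|^2).\]
If $R\in PIC2$, then Lemma \ref{invariant} gives $P_a\pm iF_a\ge0$ and $\varphi,p,D\ge0$. Finally, let $\cH$ be the space of curvature tensors with values in $\fk\cap\Lambda^2V^{(2)}$.

\begin{lemma}\label{bounds}
Let $R\in PIC2$.
\begin{itemize}
\item[(i)] The components of $R$ of degree $4$ and $3$ have seminorm at most $C\varphi$ and $C(\varphi\,|R-S|)^{1/2}$, respectively.
\item[(ii)] The compression of $R$ to an irreducible summand of $\fm^\C$ is $O(\varphi)$. Its compression to $V_a\wedge V_0$ is $O(\tr P_a)$.
\item[(iii)] Up to an error $O(\varphi)$, the component of degree $4$ of $\bar R$ is the sum of an invariant tensor on $V^{(1)}$ and an invariant element of $\cH$.
\end{itemize}
\end{lemma}

\textbf{Proof.}
For decomposable $X$, the function $k\mapsto R(kX)$ is nonnegative and lies in a fixed finite-dimensional space of functions on $K$. Hence, $R(X)\le C\bar R(X)$. By Lemma \ref{invariant}, $\bar R(X)\le\varphi|X|^2$ for $X\in\fm^\C$. The form $w\mapsto R(z\wedge w)$ is nonnegative, and $R(z\wedge\alpha)=O(|R-S|)$. The Cauchy-Schwarz inequality now gives (i). Each of the spaces in (ii) is spanned by an irreducible variety of decomposable elements, so (ii) follows by polarization. Finally, a curvature tensor with values in $\fk$ splits along the factors $V_a$. This implies (iii). \\

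\begin{lemma}\label{H}
The operator $L$ is invertible on $\cH$. If $V_a$ is a sphere factor, then $L<0$ on the curvature tensors on $V_a$ with vanishing average.
\end{lemma}

\textbf{Proof.}
If $Y$ takes values in $\fk$, then \eqref{weitz} gives $2(L+1)Y=h\cdot S$, where $h=\Ric(Y)$. For a sphere factor of dimension $m$, it follows that $L=-1$ on Weyl tensors and $L=-\frac1{m-1}$ on the trace-free Ricci part.

Suppose now that $Y\in\cH$ is supported on one factor and $LY=0$. Taking the Ricci tensor gives $2h=2h+2S*h$, so $S*h=0$. Unless the factor is $\mathbb{CP}^m$, the results quoted in Section \ref{fixed} show that $Y$ is Einstein, so $S*h=h$. For $\mathbb{CP}^m$, the form $h$ is Hermitian and $(m+1)\,S*h=h+(\tr_\C h)\,\mathrm{id}$. In both cases, $h=0$, and hence $Y=0$. \\

Let $c:\fm\to\fk$ denote the $(\fk,\fm)$-block of $Y$. We define quadratic forms
\[b(Y)=\tr(c^TS^{-1}c),\qquad\sigma(Y)=\varphi(Q(Y))-2b(Y,LY)+b(Y).\]
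For an operator $R$ on $\Lambda^2\fp$ close to $S$, we denote by $\Sigma(R)=R_{\fm\fm}-c^TR_{\fk\fk}^{-1}c$ its Schur complement. Then $R_0=R-\Sigma(R)$ is nonnegative and has rank $\dim\fk$. Moreover,
\begin{equation}\label{schur}
(d\Sigma_R(T))(X)=T(\tilde X),
\end{equation}
where $\tilde X\in\ker R_0$ is the vector with $\fm$-component $X$.

\begin{lemma}\label{sigma}
Let $E=h\cdot S$ with $h\in\gl(\fp)$. Then $\varphi(h\cdot E)=2b(E)$. If $E\perp\so(V)\cdot S$, then $\sigma(E)\ge\kappa\,b(E)$ for some $\kappa=\kappa(S)>0$.
\end{lemma}

\textbf{Proof.}
Let $f=\tr\Sigma$. We have $f(S+Y)=\varphi(Y)-b(Y)+O(|Y|^3)$ and $\varphi(LY)=\varphi(Y)$. Hence, at $R=S+Y$,
\[df_R(Q(R)-R)-f(R)=\sigma(Y)+O(|Y|^3).\]
The tensors $R_t=e^{th}\cdot S$ are nonnegative of rank $\dim\fk$, so $f(R_t)=0$. This gives the first statement. By \eqref{schur}, the left hand side at $R_t$ equals $\sum_iR_t^\#(\tilde X_i)$, where $X_i$ is an orthonormal basis of $\fm$. The image of $R_t$ is the graph of $t\chi+O(t^2)$, where $\chi=c^TS^{-1}:\fk\to\fm$. Using \eqref{sharp}, we conclude that $\sigma(E)$ is a positive definite quadratic form in the coboundary
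\[(\xi,\eta)\mapsto[\xi,\chi\eta]-[\eta,\chi\xi]-\chi[\xi,\eta].\]
In particular, $\sigma(E)$ is nonnegative and depends only on $c$.

Suppose that $\sigma(E)=0$. Since $\Cas$ is invertible on $\fm$, we have $H^1(\fk,\fm)=0$. Hence, $c$ is the $(\fk,\fm)$-block of $\zeta\cdot S$ for some $\zeta\in\fm$. The tensor $\zeta\cdot S$ has no other blocks, so $E\perp\zeta\cdot S$ forces $c=0$. \\

By \eqref{L}, the invariant tensors of degree $2$ form the kernel of $L$ on $\cI$. We denote the projection to this kernel by a superscript $0$.

\begin{lemma}\label{neutral}
Let $Z=Z^0$ be given by \eqref{PF}, with $P_a\pm iF_a\ge0$. Then
\[p(Q(Z))\le3D-\kappa p^2,\qquad\varphi(Q(Z))\ge\kappa D,\qquad|Q(Z)^0|\ge\kappa|Z|^2\]
for some $\kappa=\kappa(S)>0$.
\end{lemma}

\textbf{Proof.}
The Bianchi identity gives $Z(x,y,\alpha,\beta)=2\langle J_ax,y\rangle F_a(\alpha,\beta)$. The three terms in \eqref{index} contribute $P_a^2-F_a^2$, $0$, and $4F_a^2$ to the $P_a$-component of $Q(Z)$. Thus, this component is $P_a^2+3F_a^2$. Its trace is $3(|P_a|^2-|F_a|^2)-2|P_a|^2$, which proves the first inequality.

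Since $Z\mapsto Q(Z)^0$ is a gradient, the $F_a$-component of $Q(Z)$ is a non-zero multiple of $P_aF_a+F_aP_a$. If $Q(Z)^0=0$, then $P_a\ge0$ implies $P_aF_a=0$. Hence $P_a^3=-3P_aF_a^2=0$, and so $Z=0$. The third inequality follows by homogeneity.

On $\fm$, the operator $Q(Z)$ agrees with $(Z|_\fn)^\#$, which is nonnegative. If $V_a$ is not Hermitian, it equals $|P_a|^2$ on $\fm_a$. If $V_a$ is Hermitian, it equals $|P_a|^2-|F_a|^2$ on $\Lambda^2V_a^+\subset\fm_a^\C$. Both statements follow from \eqref{index}. These spaces are non-zero when $V_a\subset V^{(2)}$, which gives the second inequality. \\

\section{A monotone quantity}\label{decay}

In this section and the next, $R(s)\in PIC2$ is a solution of \eqref{rescaled} which converges to $S\ne0$ as $s\to-\infty$. All estimates refer to this limit. The letters $C$ and $\kappa$ denote positive constants, and derivatives of Lipschitz functions are taken almost everywhere.

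\begin{proposition}\label{main.decay}
For every $\varepsilon\in(0,1)$, we have
\[\varphi(R)+p(R)+\dist(R,\cI+\cH)^2=O(e^{(1-\varepsilon)s}).\]
\end{proposition}

\textbf{Proof.}
We write $R=e^\zeta\cdot\tilde R$, where $\zeta\in\fm\oplus\fn$ tends to $0$ and $Y=\tilde R-S$ is orthogonal to $\so(V)\cdot S$. Then
\[Y'=LY+Q(Y)-\xi\cdot\tilde R,\qquad\xi=\zeta'+O(|\zeta||\zeta'|)\in\so(V).\]
We decompose $Y=Z+H+N$, where $Z\in\cI$, $H\in\cH$ has vanishing average, and $N\perp\cI+\cH$. We further write $Z=Z^0+Z^1$ and $N=N_++N_-$, where $N_+$ and $N_-$ correspond to the nonnegative and the negative eigenvalues of $L$. Until the end of the proof, $\varphi$, $p$, and $D$ are evaluated at $\tilde R$. We put
\[q=|N_-|^2,\qquad\Theta=\varphi+|N|^2+p^2.\]
The symbol $\mathcal E$ stands for any term bounded by $o(\Theta)+C\sqrt{q\Theta}$. \\

\textit{Step 1:} We first estimate the evolution of $N$. We have $Q(Z)\in\cI$ and $Q(H)\in\cH$. By Lemma \ref{bounds} (iii), $Z$ is the sum of a tensor on $V^{(1)}$, an element of $\cH$, and an error $O(\varphi+p)$. Hence, $Q(Z,H)$ lies within $o(\varphi+p)$ of $\cH$. Therefore, the part of $Q(Y)$ orthogonal to $\cI+\cH$ is $o(\sqrt\Theta)$. By Lemma \ref{invariant}, $\so(V)\cdot S$ is orthogonal to $\cI+\cH$. Projecting the equation to $\so(V)\cdot S$ gives $|\zeta'|+|\xi|=o(\sqrt\Theta)$. Consequently,
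\begin{equation}\label{N}
N'=LN+o(\sqrt\Theta),\qquad q'\le-\kappa q+o(\Theta).
\end{equation}

\textit{Step 2:} We next use the invariance of $PIC2$ under $GL(V)$. By \eqref{L}, $N_+$ has components of degree $3$ and $4$ only. Lemma \ref{bounds} (i) gives $\|N_+\|_0=o(\sqrt\varphi)$. By Proposition \ref{detect}, $N_+=E+o(\sqrt\varphi)$, where $E\in\gl(V)\cdot S$ is orthogonal to $\cI+\cH+\so(V)\cdot S$ and has no component in the negative eigenspaces of $L$. In particular, $E=h\cdot S$ with $h\in\gl(\fp)$ and $|h|\le C|E|$. A tensor with these properties and $b(E)=0$ takes values in $\fk$, and so vanishes by Lemma \ref{H}. Hence, Lemma \ref{sigma} gives $\sigma(E)\ge\kappa|E|^2$.

The quantity $\varphi(h\cdot T)$ depends only on the blocks $(\fk,\fm)$ and $(\fm,\fm)$ of $T$. Since $e^{-h}\cdot\tilde R\in PIC2$, we obtain
\[0\le\varphi(e^{-h}\cdot\tilde R)=\varphi-\varphi(h\cdot E)+\tfrac12\varphi(h\cdot h\cdot S)+\mathcal E=\varphi-b(E)+\mathcal E.\]
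Thus, the function $\psi=\varphi-b(N)$ satisfies $\psi=\psi_++\mathcal E$, where $\psi_+=\max\{\psi,0\}$. Moreover,
\begin{equation}\label{Theta}
\Theta\le C(\psi_++|E|^2+q+p^2).
\end{equation}

\textit{Step 3:} We now compute the evolution of $\psi$. The term $\varphi(\xi\cdot\tilde R)$ involves only the blocks between $\fm$ and $\fm^\perp$, so it is $O(|\xi||N|)$. The quadratic form $\varphi\circ Q$ is $K$-invariant, so $\varphi(Q(Y))=\varphi(Q(Z))+\varphi(Q(H+N))$. By Lemmas \ref{invariant} and \ref{neutral},
\[\varphi(Q(Z))=\varphi(Q(Z^0))+o(\varphi)\ge\kappa D-o(\varphi).\]
Furthermore, $\varphi(Q(H))=0$ and $\varphi(Q(H,N))=\langle H\#\Pi_\fm,N\rangle$, where $\Pi_\fm$ is the projection to $\fm$. The operator $H\#\Pi_\fm$ is supported on $\fm$ and preserves each irreducible summand of $\fm^\C$. By Lemma \ref{bounds} (ii), this term is $o(\varphi)$. Hence,
\begin{equation}\label{phi}
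\varphi'\ge\varphi+\varphi(Q(N))+\kappa D-o(\Theta).
\end{equation}
Using \eqref{N} and $\sigma(N)=\sigma(E)+\mathcal E$, we conclude that
\begin{equation}\label{psi}
\psi'\ge\psi_++\kappa|E|^2+\kappa D+\mathcal E.
\end{equation}

\textit{Step 4:} We treat $p$ in the same way. Let $\omega=|Z^1|+|H|$. As in Step 3, $p(\xi\cdot\tilde R)=O(|\xi||N|)$, $p(Q(H))=0$, and $p(Q(H,N))=O(|H|\,p)$. Moreover, $p(Q(Z^1))=0$, and Lemma \ref{bounds} (iii) gives $p(Q(Z^0,Z^1))=O(\omega p)+o(\varphi)$. Since $p\circ L=0$, it follows that $|p'|\le C(p+\Theta)$ and
\[p'\le C\omega p+3D-\kappa p^2+C|N|^2+o(\Theta).\]
To estimate $\omega$, we use the identity $|LY+Q(Y)|=|R'|$. By Lemma \ref{H} and \eqref{L},
\[\omega\le C(|R'|+|Z^0|^2+\omega^2+|N|^2).\]
Projecting to the invariant tensors of degree $2$ and using Lemma \ref{neutral}, we obtain
\[|Z^0|^2\le C(|R'|+|Z^0|\omega+\omega^2+|N|^2).\]
Thus, $\omega\le C(|R'|+|N|^2)$. Recall that $|R'|$ is integrable near $-\infty$. For a suitable constant $C$, the weight $w=\exp(-C\int_{-\infty}^s|R'|)$ therefore tends to $1$ and satisfies
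\begin{equation}\label{p}
(wp)'\le3D-\kappa p^2+C(|E|^2+q)+o(\Theta).
\end{equation}

\textit{Step 5:} Let $\Phi=\psi-\Lambda q-\delta wp$. We first choose $\delta>0$ so small that the terms involving $D$ and $|E|^2$ in \eqref{p} are absorbed by \eqref{psi}. We then choose $\Lambda$ large, depending on $\varepsilon$. In view of \eqref{N} and \eqref{Theta}, the error $\mathcal E$ can be absorbed, and we obtain
\[\Phi'\ge(1-\varepsilon)\psi_++\kappa\Theta\]
for $-s$ large. Since $\Phi\to0$ as $s\to-\infty$, it follows that $\Phi\ge0$. In particular, $p\le C\varphi$. Since $\Phi\le\psi_+$, we also have $\Phi'\ge(1-\varepsilon)\Phi$. Therefore,
\[\kappa\int_{-\infty}^s\Theta\le\Phi(s)\le Ce^{(1-\varepsilon)s}.\]
By \eqref{N}, \eqref{phi}, and Step 4, we have $\Theta'\ge-C\Theta$. Hence, $\Theta=O(e^{(1-\varepsilon)s})$. Step 1 now gives $|\zeta|=O(e^{(1-\varepsilon)s/2})$. Passing from $\tilde R$ to $R$ changes $\varphi$ and $p$ by $O(|\zeta||N|+|\zeta|^2)$. This completes the proof. \\

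\section{Proof of the main theorem}\label{final}

\textbf{Proof of Theorem \ref{ancient}.}
By Proposition \ref{pic2}, the solution lies in $PIC2$. We pass to the rescaled solution, which converges to some $S$ with $Q(S)=S$ as $s\to-\infty$. If $S=0$, then $|R|'\le-\frac12|R|$ near $-\infty$, so $R=0$. We may therefore assume that $S\ne0$.

Let $\cZ$ be the space of sums $R_1+R_2$, where $R_1$ is an invariant curvature tensor on $V^{(1)}$ and $R_2$ is any curvature tensor on $V^{(2)}$. This space contains $S=S_1+S_2$ and is closed under $Q$. We write $R=R_1+R_2+A$ with $A\perp\cZ$. By the symmetry of $\langle Q(\cdot,\cdot),\cdot\rangle$,
\[A'=LA+o(|A|),\qquad R_2'=Q(R_2)-R_2+O(|A|^2).\]
By \eqref{L} and Lemma \ref{invariant}, we can find $\theta\in(0,\frac12)$ such that $L\le\theta$ on curvature tensors of degree at most $3$. We choose $\gamma\in(0,\frac14)$ such that $L$ has no eigenvalue in $[-\gamma,\gamma]$ on $\cH$, and $L\le1-2\gamma$ on operators with vanishing average. We then fix $\varepsilon\in(0,\gamma)$ with $\frac{1-\varepsilon}2>\theta$, and put
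\[\beta=e^{(1-\varepsilon)s},\qquad\eta=e^{\gamma s}\beta.\]
Note that $\beta^{3/2}=O(\eta)$. Our aim is to show that $R\ge-C\eta I$. \\

\textit{Step 1:} We claim that $A=O(\beta)$. Proposition \ref{main.decay} and Lemma \ref{bounds} (iii) give $A=O(\beta^{1/2})$. We write $A=A_>+A_\le$ according to whether the eigenvalue of $L$ exceeds $\theta$. Then $A_>$ has degree $4$. On $V_a\otimes V_b$, $a\ne b$, we have $\Cas=2$. On the trace-free symmetric endomorphisms of a sphere factor, we have $\Cas>2$. Hence, the eigenvectors of $L$ in $\gl(\fp)\cdot S$ with positive eigenvalue lie in $\cZ$. By Proposition \ref{detect} and Lemma \ref{bounds} (i), $|A_>|\le C\|A_>\|_0\le C\beta$. Consequently,
\[|A_\le|'\le(\theta+o(1))|A_\le|+C\beta.\]
Since $\theta<\frac{1-\varepsilon}2$, the claim follows by integrating from $-\infty$. \\

\textit{Step 2:} We claim that
\begin{equation}\label{step2}
R_2-S_2=O(e^{\gamma s}),\qquad A-\bar A=O(\eta).
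\end{equation}
Proposition \ref{main.decay} and Lemma \ref{bounds} (iii) give $\dist(R_2,\cH)=O(\beta^{1/2})$. The projection $y$ of $R_2-S_2$ to $\cH$ tends to $0$ and satisfies $y'=Ly+O(|y|^2+\beta^{1/2})$. By the choice of $\gamma$, it is $O(e^{\gamma s})$. Since $Q$ is $K$-equivariant, it follows that
\[|A-\bar A|'\le(1-\gamma)|A-\bar A|+Ce^{\gamma s}|A|.\]
Since $\varepsilon<\gamma$, we can again integrate from $-\infty$. This proves \eqref{step2}. \\

\textit{Step 3:} We claim that $\Sigma=\Sigma(R_2)$ satisfies $\Sigma\ge-C\eta I$. In this step, we work on $V^{(2)}$. Let $c$ and $M$ be the blocks $(\fk,\fm)$ and $(\fm,\fm)$ of $R_2$. Both are $O(\beta^{1/2})$. Since $[\fk,\fk]\subset\fk$ and $[\fk,\fm]\subset\fm$, they satisfy
\begin{align*}
M'&=LM+O(e^{\gamma s}|M|+|c|^2+\beta^2),\\
c'&=Lc+O(e^{\gamma s}(|c|+|M|)+\beta^2).
\end{align*}
By Proposition \ref{detect}, the projection of $R_2-S_2$ to the nonnegative eigenspaces of $L$ lies within $O(\beta)$ of $\gl(V^{(2)})\cdot S_2$. In the negative eigenspaces, we integrate the equations above from $-\infty$. We conclude that $M=O(\beta)$, and hence $\Sigma=O(\beta)$. Moreover, there exists $h=O(\beta^{1/2})$ such that $c$ agrees with the $(\fk,\fm)$-block of $h\cdot S_2$ up to an error $O(e^{\gamma s}\beta^{1/2})$.

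The tensor $\hat R=e^{-h}\cdot R_2$ lies in $PIC2$, and its $(\fk,\fm)$-block is $O(e^{\gamma s}\beta^{1/2})$. Write $R_2=R_0+\Sigma$. Since $\Sigma(e^{-h}\cdot R_0)=0$, the identity \eqref{schur} gives
\[\Sigma=\Sigma(\hat R)+O(\beta^{3/2})=\hat R_{\fm\fm}+O(\eta).\]
By Lemma \ref{invariant}, we obtain $\bar\Sigma\ge-C\eta I$.

We now remove the average. We have $R_2^\#=R_0^\#+2R_0\#\Sigma+\Sigma^\#$, and $R_0^\#\ge0$. Using \eqref{schur} and \eqref{step2}, we obtain
\[\Sigma'\ge2\,S\#\Sigma-\Sigma-C\eta I=L\Sigma-C\eta I\]
on $\fm$. On operators on $\fm$, the semigroup $e^{\tau L}$ preserves nonnegativity, and it acts by $e^\tau$ on invariant operators. Hence, for $s_0<s$,
\begin{align*}
\Sigma(s)&\ge e^{(s-s_0)L}\,\Sigma(s_0)-C\eta(s)I\\
&\ge-C\big(e^{s-s_0}\eta(s_0)+e^{(1-2\gamma)(s-s_0)}\beta(s_0)+\eta(s)\big)I.
\end{align*}
The claim follows as $s_0\to-\infty$. \\

\textit{Step 4:} We next deal with the flat directions. Let $\fc$ be the sum of $\fb$ and the lines $\Lambda^2V_a$ belonging to the two-dimensional factors. Let $T$ be the compression of $R$ to $\fc$, extended by zero. We claim that $R\ge T-C\eta I$.

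By \eqref{step2}, we may replace $R$ by $R_1+R_2+\bar A$. By Lemma \ref{invariant} and Schur's lemma, this operator preserves $\Lambda^2V^{(2)}\oplus\fc$. On the orthogonal complement, it agrees with $\bar R$. It is nonnegative there, by Lemma \ref{invariant} and the fact that $S>0$ on $\fk$. The block joining $\fc$ to $\Lambda^2V^{(2)}$ is $O(\beta)$ and maps $\fc$ into the center of $\fk$. For $u\in\Lambda^2V^{(2)}$, we have $|u_\fk|\le C\,R_0(u)^{1/2}+C\beta^{1/2}|u|$. Hence, this block can be absorbed by $R_0$, up to an error $O(\beta^{3/2})$. In view of Step 3, the claim follows.

Let $\ell$ denote the negative part of the smallest eigenvalue of $T$. Then $B=R+\ell\,\Pi_\fc+C\eta I\ge0$. For a unit vector $u\in\fc$, this gives
\[R^\#(u)\ge-2\ell\,(\Pi_\fc\#B)(u)-C\eta.\]
Since $[\fc,\fc]\subset\fb$ and $B=o(1)$ on $\fb$, the identity \eqref{sharp} shows that $(\Pi_\fc\#B)(u)=o(1)$. Therefore, $\ell'\le(-1+o(1))\ell+C\eta$. Integrating from $-\infty$, we obtain $\ell\le C\eta$. Thus, $R\ge-C\eta I$. \\

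\textit{Step 5:} Finally, let $\lambda$ be the negative part of the smallest eigenvalue of $R$. We have $(R+\lambda I)^\#\ge0$ and $2\,S\#I=\Cas\le2$ on $\Lambda^2V$. Hence, $R^\#\ge-(2+o(1))\lambda I$, which gives $\lambda'\le(1+o(1))\lambda$. On the other hand, $\lambda=O(e^{(1+\gamma-\varepsilon)s})$ by Step 4. Since $\gamma>\varepsilon$, we conclude that $\lambda=0$ for $-s$ large. As the condition $R\ge0$ is preserved by the ODE, it holds at all times. \\

\textbf{Proof of Corollary \ref{pinching}.}
Suppose that the estimate fails for some $\varepsilon>0$. Then there exist solutions $R_j$ and times $t_j$ such that $t_j\scal(R_j(t_j))\to\infty$ and the smallest eigenvalue of $R_j(t_j)$ is at most $-\varepsilon\scal(R_j(t_j))$. We shift $t_j$ to $0$ and rescale so that the scalar curvature equals $1$ at that time. The scalar curvature is increasing and controls $|R|$. Hence, a subsequence converges to an ancient solution in $PIC1$ which has a negative eigenvalue at time $0$. This contradicts Theorem \ref{ancient}.

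The inequalities $\frac1n\scal^2\le\frac d{dt}\scal\le C\scal^2$ show that $T<\infty$ and that $(T-t)\scal$ is bounded above and below by positive constants. Thus, $(T-t)R(t)$ is a bounded solution of \eqref{rescaled} in the variable $s=-\log(T-t)$. It converges to a non-zero solution of $Q(S)=S$ in $PIC1$, and Theorem \ref{solitons} applies.

\end{document}
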